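\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Generic uniqueness fails for optimal realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An optimal realization of a finite metric is a weighted graph of least total length whose shortest paths reproduce the metric. It is known to be unique for generic metrics on at most five points. We show that generic uniqueness fails on every larger number of points. For each $n \geq 6$, there is an open set of $n$-point metrics having optimal realizations on two different graphs, and an open set of metrics having a continuum of optimal realizations. The dimension of this continuum can be quadratic in $n$.
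\end{abstract}

\subjclass[2020]{05C12, 54E35, 90C35, 92B10}
\keywords{finite metric space, optimal realization, metric cone, phylogenetic network}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{s:intro}

A basic way to display the distances between $n$ objects is to build a weighted graph whose shortest paths reproduce them, using auxiliary vertices where they help. Hakimi and Yau \cite{hy} proposed choosing such a graph of least total length, called an \emph{optimal realization}. One always exists \cite{dress, isz}, although finding it is NP-hard \cite{alt, win}. When the distances come from a tree, that tree is the only optimal realization. This makes the optimal realization a natural candidate for a canonical network attached to data that do not fit a tree.

To be canonical, the network should be determined by the data. This holds for cactus metrics \cite{hhmm}, but not in general \cite{dress}, and Alth\"ofer \cite{alt} found a six-point metric with a continuum of optimal realizations. Individual examples leave open the possibility that ambiguity requires a coincidence among the distances, and disappears after a small perturbation. The question of \emph{generic uniqueness} goes back to Dress \cite{dress}. In its weakest form,\footnote{We have not been able to check the original wording in \cite{dress}. A negative answer to the form given here also excludes uniqueness on an open dense set, or outside a set of measure zero.} it asks whether the metrics with a unique optimal realization are dense in the cone of all $n$-point metrics. Koolen, Lesser, and Moulton \cite{klm} gave a positive answer for $n=5$. To our knowledge, no larger case has been decided.

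We show that the answer is negative for every $n \geq 6$, in two different ways. Theorem~\ref{t:graphs} gives an open set of metrics for which even the underlying graph of an optimal realization is not determined. Theorem~\ref{t:continuum} gives an open set of metrics each having a continuum of optimal realizations. For $n \geq 48$, these include a family of dimension
$$\lfloor n/12 \rfloor^2 ,$$
the same order of growth as the dimension of the metric cone itself. Open sets of six-point metrics with two optimal solutions are known for minimal fillings \cite{it}. That is a different problem, in which the graph is a tree and its distances need only dominate the metric.

The difficulty is that all $\binom{n}{2}$ distances must vary independently, while a lower bound must hold over all graphs. We first solve two relaxed problems, in which only some of the distances have to be attained. We then add points one at a time, in such a way that each new point forces some of the missing distances to be attained far from the original network.

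Section~\ref{s:defns} introduces the relaxed problem, and Sections~\ref{s:oct} and \ref{s:grid} solve it for an octahedron and for a grid. The octahedron alone settles the case $n=6$. Section~\ref{s:generic} states the extension result and deduces the main theorems, and Section~\ref{s:proof} proves the extension result.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Metrics, Paths, and Networks}
\label{s:defns}
\subsection{}

Let $X$ be a finite set, whose elements are called \emph{terminals}. We write $xy$ for an unordered pair of distinct terminals. An \emph{open set of metrics} on $X$ is an open subset of $\R^{\binom{|X|}{2}}$ all of whose members are metrics.

A \emph{network} on $X$ is a finite graph $G$ with positive edge lengths whose vertices include $X$. We regard its edges as intervals, write $\dist$ for the shortest-path distance between its points, and write $|A|$ for the total length of a subset $A$. Networks are identified if they differ by subdividing edges or by a length-preserving isomorphism fixing $X$.

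\begin{defn}
A network \emph{dominates} a metric $d$ on $X$ if $\dist(x,y) \geq d(x,y)$ for all terminals $x,y$. In such a network, a path from $x$ to $y$ of length $d(x,y)$ is \emph{tight}, and the pair $xy$ is \emph{realized} if it has a tight path.
\end{defn}

\begin{defn}
Let $D$ be a set of pairs, called \emph{demands}. A \emph{$D$-realization} of $d$ is a network that dominates $d$ and realizes every demand. Let $L(d,D)$ be the infimum of the lengths of all $D$-realizations, and call one \emph{optimal} if it has this length. When $D$ contains all pairs, we speak simply of \emph{realizations} and \emph{optimal realizations}.
\end{defn}

Every realization is a $D$-realization. So an optimal $D$-realization that happens to realize all pairs is an optimal realization. The following records the known positive cases; it is used only in Corollary~\ref{c:threshold}.

\begin{thm} \label{t:five}
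For $n \leq 5$, the metrics with a unique optimal realization are dense among all $n$-point metrics.
\end{thm}

\noindent
The case $n=5$ is due to Koolen, Lesser, and Moulton \cite{klm}. Metrics on at most four points are cactus metrics, for which uniqueness always holds \cite{hhmm}.

We call a network \emph{cubic} if its terminals are leaves and all its other vertices have degree three. A \emph{$k$-dimensional family} of networks is a $k$-dimensional convex set of edge weightings of one cubic graph. A graph has finitely many automorphisms, so each network occurs only finitely often in a family. In particular, a family of positive dimension contains a continuum of distinct networks.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{}

Our lower bounds come from limits on how tight paths can overlap. Write
$$(x|y)_z \ := \ \tfrac12 \big( d(x,z) + d(y,z) - d(x,y) \big)$$
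for the Gromov product. The next lemma is standard. The disjointness in part (a) is the basic property of the \emph{repelling pairs} of Chen, Pylyavskyy, and Tan \cite{cpt}.

\begin{lem} \label{l:paths}
Let $P$ be a tight path from $x$ to $y$ in a network dominating $d$.
\begin{enumerate}[\rm(a)]
\item The distance from $P$ to a tight path from $u$ to $v$ is at least
$$\tfrac12 \big( d(x,u) + d(y,v) - d(x,y) - d(u,v) \big).$$
In particular, the two paths are disjoint if this number is positive.
\item The distance from $P$ to a terminal $z$ is at least $(x|y)_z$.
\item A point common to $P$ and a tight path from $x$ to $z$ lies within distance $(y|z)_x$ of $x$.
\end{enumerate}
\end{lem}

\begin{proof}
For points $p,q$ on the two paths in (a), travelling through $p$ and $q$ gives
$$d(x,u) + d(y,v) \ \leq \ d(x,y) + d(u,v) + 2\dist(p,q).$$
Part (b) is the case $u=v=z$. For a common point $p$ as in (c), travelling through $p$ gives $d(y,z) \leq d(x,y) + d(x,z) - 2\dist(x,p)$.
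\end{proof}

Let $d+2R$ denote the metric obtained by adding $2R$ to the distance between any two distinct terminals. The following is a version, with demands, of the classical removal of pendant edges \cite{hy, isz}.

\begin{lem} \label{l:legs}
If every terminal belongs to a demand and $R>0$, then
$$L(d+2R, D) \ \geq \ L(d,D) + |X| R.$$
\end{lem}

\begin{proof}
In a $D$-realization of $d+2R$, the closed balls of radius $R$ about the terminals are disjoint, and each has length at least $R$. Contract each ball to a point. A path joining the balls about $x$ and $y$ has length at least $d(x,y)$, so the quotient dominates $d$ by the triangle inequality. Each tight path loses at least $2R$ in length, so the quotient is a $D$-realization of $d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Octahedron}
\label{s:oct}
\subsection{}

Label the vertices of an octahedron by $X = \{0, \dots, 5\}$, so that the antipodal pairs are $03$, $14$, and $25$. Call the other twelve pairs \emph{sides}. Color the eight faces black and white so that each side lies in one face of each color. Each vertex then lies in two faces of each color. Consider the metric
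$$d_0 \ = \ \begin{pmatrix}
0 & 38 & 40 & 60 & 40 & 36 \\
38 & 0 & 36 & 40 & 60 & 40 \\
40 & 36 & 0 & 40 & 40 & 60 \\
60 & 40 & 40 & 0 & 36 & 40 \\
40 & 60 & 40 & 36 & 0 & 38 \\
36 & 40 & 60 & 40 & 38 & 0
\end{pmatrix},$$
whose triangle inequalities are all strict. Throughout this section, $d$ lies in a neighborhood $U$ of $d_0$, small enough that the finitely many strict inequalities checked below at $d_0$ remain true.

Define the \emph{axis} of a terminal to be the pair $25$ for the terminals $0$ and $1$, the pair $14$ for $2$ and $3$, and the pair $03$ for $4$ and $5$. If $y$ has axis $xx'$, let $p_y := (x|x')_y$. At $d_0$ we have $p_y = 8$ for every $y$, while the other antipodal pair not containing $y$ has Gromov product $9$ or $10$ at $y$.

Fix a color. For each face $xyz$ of that color, take the tripod realizing $d$ on $\{x,y,z\}$. Its leg at $y$ has length $(x|z)_y$, which is at least $16$ at $d_0$. At each terminal $y$, identify the initial segments of length $p_y$ of the two legs starting there. The result is a cubic network of length
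\begin{equation} \label{e:oct}
\frac12 \sum_{\text{sides } xy} d(x,y) \ - \ \sum_{y \in X} p_y .
\end{equation}
This length does not depend on the color. The two networks have different labeled graphs, since the tripod centers record the faces of the chosen color.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{}

We prove optimality using only ten of the sides. The two spare sides will be needed when points are added.

\begin{prop} \label{p:oct}
Let $D$ consist of the sides other than $01$ and $45$. For every $d \in U$, the black and the white networks realize all pairs and are optimal $D$-realizations of $d$. In particular, both are optimal realizations.
\end{prop}

\begin{proof}
A path between terminals that visits $j$ tripod centers corresponds to a walk $x_0, \dots, x_j$ along sides, and has length
$$\sum_{i=1}^{j} d(x_{i-1},x_i) \ - \ 2 \sum_{i=1}^{j-1} p_{x_i}.$$
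For $j=1$, this equals $d(x_0,x_1)$, and every side occurs. For $j=2$ with $x_0x_2$ antipodal, it equals $d(x_0,x_2) + 2\big((x_0|x_2)_{x_1} - p_{x_1}\big)$. This is at least $d(x_0,x_2)$, with equality when $x_0x_2$ is the axis of $x_1$, and every antipodal pair occurs in this way. In the remaining cases, the length at $d_0$ is at least $56 > 40$ for $j=2$, and at least $76 > 60$ for $j \geq 3$. Thus both networks are realizations.

Now let $G$ be any $D$-realization, and choose a tight path for each of the ten demands. Let $B_y$ be the open ball of radius $11$ about $y$; these six balls are disjoint. The two sides joining $y$ to its axis are demands. By Lemma~\ref{l:paths}(c), their paths do not meet beyond distance $p_y$ from $y$, so
\begin{equation} \label{e:inside}
\sum_y |B_y| \ \geq \ \sum_y (22 - p_y) \ = \ 132 - \sum_y p_y .
\end{equation}

Let $\Omega$ be the complement of the balls. We claim that all but finitely many points of $\Omega$ lie on at most two of the ten paths. The four ends of two disjoint sides include an antipodal pair, so their paths are disjoint by Lemma~\ref{l:paths}(a), since $60+36 > 40+40$. Three sides whose paths share a point therefore bound a face or have a common end $y$. In the first case, the distances from the shared point to the three vertices are determined, so there is at most one such point. In the second case, two of the other ends are antipodal, and the point lies in $B_y$ by Lemma~\ref{l:paths}(c). This proves the claim.

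The edges of $G$ that lie on an odd number of the ten paths form a subgraph whose vertices of odd degree are exactly $0,1,4,5$. This subgraph contains two edge-disjoint paths joining these four terminals in pairs. Add them to our collection. In $\Omega$ they use only edges that were covered once, so the claim still holds for the twelve paths.

A path from $B_x$ to $B_y$ has length at least $d(x,y)-22$. At $d_0$, this number is always at least $14$, and is at most $18$ for a side. So for a side $xy$, any path from $x$ to $y$ has length at least $d(x,y) - 22$ in $\Omega$, whether or not it visits a third ball. At $d_0$, the pairings $\{01,45\}$, $\{04,15\}$, and $\{05,14\}$ give the lower bounds $32$, $36$, and $14+28$ for the length in $\Omega$ of the two added paths. The first is strictly the smallest, so for $d \in U$ this length is at least $d(0,1) + d(4,5) - 44$. Altogether,
$$2\,|\Omega| \ \geq \ \sum_{\text{sides } xy} \big( d(x,y) - 22 \big) \ = \ \sum_{\text{sides } xy} d(x,y) \ - \ 264 .$$
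Combined with Eq.~\eqref{e:inside}, this shows that $|G|$ is at least the value in Eq.~\eqref{e:oct}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rails and Rungs}
\label{s:grid}
\subsection{}

Our second network has edges that can slide without changing the total length. A motion of this kind underlies Alth\"ofer's example, and is studied by Herrmann, Koolen, Lesser, Moulton, and Wu \cite[Section 3]{hklmw}.

Fix $m \geq 1$ and let $h = 3m^3$. In $\R^3$, with coordinates $(\xi, \eta, \zeta)$, consider the lines
$$\{\eta = i m^2, \ \zeta = 0\} \quad \text{and} \quad \{\xi = i m^2, \ \zeta = 1\}, \qquad 1 \leq i \leq m,$$
numbered $i$ and $m+i$, respectively. \emph{Rail} $l$ is the part of line $l$ with $|\xi + \eta| \leq h$. Its ends are the terminals $a_l$, where $\xi+\eta = -h$, and $b_l$, where $\xi+\eta = h$. For $i \leq m < j$, we say that rails $i$ and $j$ \emph{cross}, and join them by the unit segment in the $\zeta$ direction, called a \emph{rung}. Distinct rails that do not cross are \emph{parallel}.

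This is a cubic network on $4m$ terminals. Let $d_0$ be the metric it induces on them. Since the terminals are leaves, all triangle inequalities are strict. The length of a path is at least the number of its rungs plus the $\ell_1$-distance between the projections of its ends to the $(\xi,\eta)$-plane. Hence
$$d_0(a_i,b_i) = 2h, \qquad d_0(a_i,b_j) = d_0(a_j,b_i) = 2h+1 \quad \text{for crossing rails},$$
and these distances are attained only by the \emph{direct} paths, those with at most one rung. Let $E$ be the set of these pairs. For parallel rails $i$ and $l$, the same estimate gives
$$d_0(a_i,b_l) \geq 2h+2, \qquad d_0(a_i,b_l) + d_0(a_l,b_i) \geq 4h + 2m^2 + 4.$$

For a metric $d$ on these terminals, define
$$\rho_{il} := \tfrac12 \big( d(a_i,b_l) + d(a_l,b_i) - d(a_i,b_i) - d(a_l,b_l) \big), \qquad \rho := \sum_{i \leq m < j} \rho_{ij}.$$
The following conditions hold at $d_0$, and therefore near it:
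\begin{enumerate}[(i)]
\item $\rho_{il} > 0$ for all $i \neq l$, and $\rho_{il} > \rho$ for parallel rails;
\item $d(a_i,b_l) + d(a_l,b_j) > d(a_i,b_j) + d(a_l,b_l)$ for $i \leq m < j$ and $l \neq i,j$;
\item $d(a_i,b_i) < d(a_i,b_l)$ for $l \neq i$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{}

We take as demands the set
$$D \ := \ \{ a_l b_l : 1 \leq l \leq 2m \} \ \cup \ \{ a_i b_j : i \leq m < j \}.$$

\begin{prop} \label{p:grid}
There is a nonempty open set $U$ of metrics satisfying {\rm (i)--(iii)}, each of which has an $m^2$-dimensional family of optimal $D$-realizations.
\end{prop}

\begin{proof}
Obtain $d_1$ from $d_0$ by decreasing the distance of every pair outside $E$ by a small positive amount, so that (i)--(iii) and the strict triangle inequalities still hold. In the network above, the direct paths for the pairs in $E$ are tight for $d_1$, and every other path between terminals is strictly longer than the $d_1$-distance of its ends.

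Given $d$ near $d_1$ and $\theta = (\theta_{ij})$ near $0$ in $\R^{m^2}$, assign new lengths as follows. Rail $l$ gets length $d(a_l,b_l)$. For $i \leq m < j$, the rung between rails $i$ and $j$ gets length $\rho_{ij}$. Its end on rail $i$ is placed at its original distance from $a_i$, plus $\theta_{ij}$. Its end on rail $j$ is placed so that the direct path from $a_i$ to $b_j$ has length $d(a_i,b_j)$. By the definition of $\rho_{ij}$, the direct path from $a_j$ to $b_i$ then has length $d(a_j,b_i)$.

The edge lengths are affine in $(d,\theta)$, are injective in $\theta$, and take their original values at $(d_1,0)$. There are finitely many paths, so for $d$ in a neighborhood $U$ of $d_1$ and $\theta$ in a small cube, all edge lengths are positive and the network dominates $d$. We obtain an $m^2$-dimensional family of $D$-realizations, all of length
\begin{equation} \label{e:grid}
\sum_l d(a_l,b_l) \ + \ \rho .
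\end{equation}

In an arbitrary $D$-realization, choose tight paths $P_l$ for $a_lb_l$ and $P_{ij}$ for $a_ib_j$. By Lemma~\ref{l:paths}(a), the distance between $P_i$ and $P_l$ is at least $\rho_{il} > 0$. By the same lemma and (ii), the path $P_{ij}$ misses $P_l$ for $l \neq i,j$. So $P_{ij}$ contains an arc from $P_i$ to $P_j$ whose interior misses every $P_l$, and this arc has length at least $\rho_{ij}$. If these $m^2$ arcs have disjoint interiors, their union has length at least $\rho$. If two of them meet, their union connects $P_i$ to $P_l$ for some parallel rails $i$ and $l$, and so has length greater than $\rho$ by (i). In both cases, the length of the network is at least the value in Eq.~\eqref{e:grid}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic Metrics}
\label{s:generic}
\subsection{}

We now describe how to add one terminal while keeping an open set of metrics and retaining all optimal solutions.

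\begin{defn}
Let $U$ be a nonempty open set of metrics on $X$, and let $D$ be a set of demands. An \emph{anchoring} is a partition of $X$ into a sequence $Y = (y_1, \dots, y_k)$, with $k \geq 2$, and a set $Z$, together with a surjection $i \mapsto z_i$ from $\{1, \dots, k\}$ onto $Z$, such that
\begin{enumerate}[(a)]
\item no pair $y_iy_{i+1}$ is a demand, and every pair $y_iz_i$ is a demand;
\item for all $d \in U$, the point $z_i$ is the unique point of $Z$ nearest to $y_i$.
\end{enumerate}
\end{defn}

\begin{exmp}
For the octahedron, take $Y = (3,0,1)$ and $(z_1,z_2,z_3) = (4,5,2)$. For the grid, take $Y = (a_1, \dots, a_{2m})$ and $z_i = b_i$.
\end{exmp}

\begin{prop} \label{p:extend}
Fix an anchoring and a new terminal $w$. Let $I = \{1, \dots, k\}$; if $|Z|=1$, the choice $I = \{2, \dots, k\}$ is also allowed. Define
$$D^+ \ := \ D \ \cup \ \{ w y_i : i \in I \} \ \cup \ \{ wz : z \in Z \}.$$
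There is a nonempty open set $U^+$ of metrics on $X \cup \{w\}$ with the following property. For each $d^+ \in U^+$, there is a metric $d \in U$ such that every optimal $D$-realization $G$ of $d$ extends to an optimal $D^+$-realization $G^+$ of $d^+$. Moreover:
\begin{enumerate}[\rm(a)]
\item $G^+$ realizes every pair realized by $G$, and the pairs $y_iy_{i+1}$ with $i \in I$ and $i<k$.
\item $G^+$ is obtained by moving each terminal of $G$ to the end of a new pendant edge, and then attaching a cubic tree. One leaf of the tree is $w$, and the others are glued to interior points of the new edges at $y_i$, one for each $i \in I$. All the added lengths depend only on $d^+$.
\end{enumerate}
\end{prop}

The proof is given in Section~\ref{s:proof}.

\begin{rem}
If $G$ is cubic, so is $G^+$, once vertices of degree two are suppressed. The added tree can be recognized in $G^+$ as the part containing $w$ when the neighbors of the leaves $y_i$, $i \in I$, are removed. So the labeled graph of $G^+$ determines that of $G$. Also, the passage from $G$ to $G^+$ only adds constants to edge lengths and introduces edges of constant length. It therefore takes a family to a family of the same dimension.
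\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{}

Repeating this step turns $D$-realizations into realizations. Call a linear ordering of $X$ \emph{free} if no two consecutive terminals form a demand.

\begin{cor} \label{c:complete}
Suppose $(U,D)$ has an anchoring. Let $q \geq 0$, and let $\pi_1, \dots, \pi_q$ be free orderings of $X$ with the same first element, where $\pi_q = \pi_1$ if $q \geq 1$. Then there is a nonempty open set of metrics on $|X|+q+1$ points with the following property. For each of its members $\tilde d$, there is a metric $d \in U$ such that an optimal $D$-realization $G$ of $d$ extends, by repeated use of Proposition~\ref{p:extend}, to an optimal realization of $\tilde d$, provided every pair not realized by $G$ is consecutive in some $\pi_t$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{p:extend} to the given anchoring with $I = \{1, \dots, k\}$, and call the new terminal $o$. All pairs containing $o$ are now demands. For $t = 1, \dots, q$, add a terminal $w_t$ using
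$$Y = (w_{t-1}, \dots, w_1, \pi_t), \qquad Z = \{o\},$$
omitting the index $1$ from $I$ if $t<q$, and including it if $t=q$.

Let $w_0$ denote the common first element of the orderings. For $t<q$, the only pair joining $w_t$ to an earlier terminal that does not become a demand is $w_tw_{t-1}$. It follows that each of the partitions above is an anchoring.

The omitted pairs $w_tw_{t-1}$ are consecutive in the last sequence $Y$, so they are realized at step $q$. For $t \geq 2$, the consecutive pairs of $\pi_t$ are realized at step $t$, and those of $\pi_1 = \pi_q$ are realized at step $q$. Thus the final network realizes all pairs. It is optimal for the final set of demands, and hence is an optimal realization.
\end{proof}

\begin{thm} \label{t:graphs}
For every $n \geq 6$, there is a nonempty open set of $n$-point metrics, each having two cubic optimal realizations whose underlying labeled graphs are not isomorphic.
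\end{thm}

\begin{proof}
For $n=6$, this is Proposition~\ref{p:oct}. For $n \geq 7$, apply Corollary~\ref{c:complete} to the octahedron, using $q = n-7$ copies of the free ordering $(3,0,1,4,5,2)$. By the remark above, the black and the white networks extend to networks with different labeled graphs.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{}

For the grid, we need enough free orderings to cover all pairs outside $D$. We find them by reversing arcs of a circular ordering, the operation called a \emph{twist} in \cite[Section 2.4]{dp}. The counting argument is the classical one for Hamiltonian cycles \cite{ore}.

\begin{lem} \label{l:orders}
Let $D$ be the set of demands for the grid, with $m \geq 4$. There is a list of $8m-2$ free orderings, all starting with $a_1$, such that every pair outside $D$ is consecutive in one of them.
\end{lem}

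\begin{proof}
The complete graph on $4m$ points is a union of $4m-1$ perfect matchings. Halving each one and discarding the demands, we cover the pairs outside $D$ by $8m-2$ matchings of size at most $m$. Let $F$ be one of these. Among the circular orderings in which every pair of $F$ is consecutive, choose one with the fewest consecutive pairs in $D$, and write $x'$ for the successor of $x$.

Suppose $uu' \in D$. Each terminal belongs to at most $m+1$ demands, so at most $3m+3 < 4m$ terminals $x$ satisfy one of
$$x = u, \qquad ux \in D, \qquad u'x' \in D, \qquad xx' \in F.$$
Choose any other $x$, and reverse the arc from $u'$ to $x$. This replaces the consecutive pairs $uu'$ and $xx'$ by $ux$ and $u'x'$, contradicting minimality. So no consecutive pair is a demand. One of the two consecutive pairs containing $a_1$ is not in $F$, and cutting the circle there gives the required ordering.
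\end{proof}

\begin{thm} \label{t:continuum}
For every $n \geq 6$, there is a nonempty open set of $n$-point metrics, each having a continuum of optimal realizations. For $n \geq 48$, this set can be chosen so that each of its metrics has a family of optimal realizations of dimension $\lfloor n/12 \rfloor^2$.
\end{thm}

\begin{proof}
Take the grid with $m=1$. The pairs outside $D$ are exactly the consecutive pairs of $(a_1,a_2,b_1,b_2)$. Apply Corollary~\ref{c:complete} with $q = n-5 \geq 1$ copies of this ordering. The family of Proposition~\ref{p:grid} extends to a one-dimensional family of optimal realizations.

For $n \geq 48$, take $m = \lfloor n/12 \rfloor$ and $q = n-4m-1 \geq 8m-1$. Use the orderings of Lemma~\ref{l:orders}, followed by enough copies of the first one to make $q$ in all. Corollary~\ref{c:complete} now gives a family of dimension $m^2$.
\end{proof}

Together with Theorem~\ref{t:five}, either theorem settles generic uniqueness for every $n$.

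\begin{cor} \label{c:threshold}
The metrics with a unique optimal realization are dense among all $n$-point metrics if and only if $n \leq 5$.
\end{cor}

\begin{rem}
By Lemma~\ref{l:legs}, attaching pendant edges of length $R$ to an optimal realization of $d$ gives one of $d+2R$. After rescaling, our open sets can therefore be placed arbitrarily close to the metric with all distances equal to one, which is a tree metric.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Extension}
\label{s:proof}
\subsection{}

It remains to prove Proposition~\ref{p:extend}. Lemma~\ref{l:upper} checks the construction, and Lemmas~\ref{l:disjoint} and \ref{l:reroute} give the matching lower bound.

After shrinking $U$, we may assume it is bounded and that, for some $0 < \gamma < 1$, every $d \in U$ has all nonzero distances greater than $\gamma$ and satisfies
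\begin{equation} \label{e:margin}
d(y_i,z) \ > \ d(y_i,z_i) + \gamma \qquad \text{for } z \in Z \setminus \{z_i\}.
\end{equation}
Let $\Delta$ be large, and let $R = (2k+6)\Delta$. Below, $O(1)$ denotes a quantity bounded in terms of $U$ and $|X|$ only; for instance, $L(d,D) = O(1)$. Choose any $d \in U$ and any numbers
$$s_{y_i} \in (2i\Delta, \ 2i\Delta + \gamma), \qquad s_z \in (R, \ R+\gamma) \quad \text{for } z \in Z.$$
For distinct $x,x' \in X$, define
$$d^+(x,x') := d(x,x') + 2R, \qquad d^+(w,x) := R + s_x .$$
The resulting functions $d^+$ form a nonempty open set $U^+$. Their Gromov products at $w$ are
$$g(x,x') \ := \ \tfrac12 \big( s_x + s_{x'} - d(x,x') \big).$$
Note that $g(y_i,y_j) = (i+j)\Delta + O(1)$ increases with each index. Set
$$\alpha_{\min I} := 0, \qquad \alpha_i := g(y_{i-1},y_i) = (2i-1)\Delta + O(1) \quad \text{for } i > \min I,$$
and, for all $i$, set
$$\beta_i := g(y_i,z_i) = (i+k+3)\Delta + O(1).$$
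Finally, let $t_{y_i} := \beta_i - s_{y_i}$, which lies in $(0,R)$, and let $t_z := 0$ for $z \in Z$.

Let $G$ be an optimal $D$-realization of $d$. Attach a pendant edge of length $R$ at each terminal $x$, and move the label $x$ to its free end. Let $\hat x$ be the point of this edge at distance $t_x$ from $G$. Next, build a tree rooted at $w$ from arcs indexed by $i \in I$, where arc $i$ runs from depth $\alpha_i$ to depth $\beta_i$. The first arc starts at $w$, and arc $i+1$ starts at the point of depth $\alpha_{i+1}$ on arc $i$. This is possible because $\alpha_i < \alpha_{i+1} < \beta_i$. Glue the far end of arc $i$ to $\hat y_i$. The resulting network $G^+$ has the form in part (b) of the proposition, and has length
$$\Lambda \ := \ L(d,D) \ + \ |X|R \ + \ \sum_{i \in I} (\beta_i - \alpha_i).$$

\begin{lem} \label{l:upper}
The function $d^+$ is a metric, and $G^+$ is a $D^+$-realization of it satisfying part {\rm(a)} of Proposition~\ref{p:extend}.
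\end{lem}

\begin{proof}
On the points $w$ and $\hat x$, define
$$\hat d(\hat x, \hat x') := d(x,x') + t_x + t_{x'}, \qquad \hat d(w, \hat x) := s_x + t_x .$$
The only triangle inequalities that are not immediate for large $\Delta$ are
$$s_x \ \leq \ s_{x'} + 2t_{x'} + d(x,x').$$
For $x' \in Z$, this holds because $s_x < s_{x'} + \gamma$. For $x' = y_i$, it says that $s_x - d(y_i,x) \leq s_{z_i} - d(y_i,z_i)$. This follows from Eq.~\eqref{e:margin} when $x \in Z$, and from the size of $\Delta$ when $x \in Y$. So $\hat d$ is a metric. Hence so is $d^+$, which is obtained from $\hat d$ by adding the pendant lengths $R - t_x$.

The network $G$, together with the segments leading out to the points $\hat x$, dominates $\hat d$ on these points. In the tree, the distance from $w$ to $\hat y_i$ is $\beta_i = \hat d(w,\hat y_i)$. For $i<j$ in $I$, the distance in the tree from $\hat y_i$ to $\hat y_j$ is
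$$\beta_i + \beta_j - 2\alpha_{i+1} \ \geq \ \beta_i + \beta_j - 2g(y_i,y_j) \ = \ \hat d(\hat y_i, \hat y_j),$$
with equality for $j = i+1$. The two parts meet only at the points $\hat y_i$, so their union dominates $\hat d$ by the triangle inequality. Therefore $G^+$ dominates $d^+$.

Every pair realized by $G$ remains realized, and the equalities above realize $wy_i$ and $y_iy_{i+1}$ for $i \in I$. Since $G$ realizes $y_iz_i$, there is a path from $w$ through $\hat y_i$ to $z_i$ of length
$$\beta_i + t_{y_i} + d(y_i,z_i) + R \ = \ s_{z_i} + R.$$
Every point of $Z$ equals $z_i$ for some $i \in I$, so all pairs $wz$ are realized.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{}

Now let $N$ be any $D^+$-realization of $d^+$ with $|N| \leq \Lambda$; we must show that $|N| = \Lambda$. We first account for all but a bounded amount of its length. For $p \in N$, let $r(p) := \dist(w,p)$. Choose tight paths $Q_i$ from $w$ to $y_i$ for $i \in I$, and $T_i$ from $y_i$ to $z_i$ for all $i$. Define
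$$S_i := \{ p \in Q_i : \alpha_i < r(p) < \beta_i \}, \qquad S := \bigcup_{i \in I} S_i, \qquad T := \bigcup_{i=1}^k T_i .$$
We say that $y_l$ \emph{precedes} $x$ if $x \in Z$, or if $x = y_j$ with $j>l$. Lemma~\ref{l:paths}(a) and (b), applied to $d^+$, give two facts about a tight path $P$ between $x, x' \in X$:
\begin{enumerate}[(A)]
\item If $y_l \notin \{x,x'\}$ and $y_l$ precedes $x$, then $P$ misses $Q_l$. Indeed,
$$d^+(w,x) + d^+(y_l,x') - d^+(w,y_l) - d^+(x,x') \ = \ s_x - s_{y_l} + O(1) \ > \ 0.$$
\item Every point of $P$ is at distance at least $R$ from each terminal in $X \setminus \{x,x'\}$.
\end{enumerate}

\begin{lem} \label{l:disjoint}
The sets $S_i$ and $T$ are pairwise disjoint, and the rest of $N$ has length $O(1)$.
\end{lem}

\begin{proof}
For $i<j$ in $I$, Lemma~\ref{l:paths}(c) shows that a point of $Q_i \cap Q_j$ has $r \leq g(y_i,y_j) \leq \alpha_j$, so it is not in $S_j$. The same lemma, applied at $y_i$, shows that a point of $Q_i \cap T_i$ has $r \geq g(y_i,z_i) = \beta_i$, so it is not in $S_i$. For $l \neq i$, the paths $Q_l$ and $T_i$ are disjoint by (A).

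Each terminal of $X$ is an end of some $T_i$, and the balls of radius $R$ about these terminals are disjoint. Hence $|T| \geq |X|R$. Since $|S| = \sum_{i \in I} (\beta_i - \alpha_i)$ and $|N| \leq \Lambda$, the rest of $N$ has length at most $L(d,D)$.
\end{proof}

The next lemma is where we use that consecutive points of $Y$ do not form demands.

\begin{lem} \label{l:reroute}
Every pair in $D$ has a tight path in $N$ that misses $S$.
\end{lem}

\begin{proof}
For a pair inside $Z$, any tight path will do, by (A). Every other demand has the form $y_ix$, where $x \in Z$ or $x = y_j$ with $j \geq i+2$. In both cases, $s_x - s_{y_i} \geq 4\Delta - O(1)$. Let $P$ be a tight path for this pair, and let $p(v)$ be its point at distance $R+v$ from $y_i$.

If $p(v) \in Q_i$, then $r(p(v)) = s_{y_i} - v$. Travelling from $w$ to $x$ through $p(v)$ gives
$$R + s_x \ \leq \ (s_{y_i} - v) + (R - v + d(y_i,x)),$$
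and therefore
\begin{equation} \label{e:early}
p(v) \in Q_i \quad \Longrightarrow \quad v \leq -2\Delta + O(1).
\end{equation}
If $p(v) \in S_l$ with $l \neq i$, then (A) forces $x = y_j$ with $l \geq j \geq 3$. In particular $l > \min I$, so $\dist(p(v),y_l) < R + s_{y_l} - \alpha_l = R + \Delta + O(1)$. Since $d^+(y_i,y_l) \geq 2R$, we get $v \geq -\Delta - O(1)$.

Thus the part of $P$ with $-\frac74\Delta \leq v \leq -\frac54\Delta$ misses $S$. It has length $\Delta/2$, so by Lemma~\ref{l:disjoint} it contains a point $p'$ of $T$. This point is at distance less than $R$ from $y_i$, so it lies on $T_i$ by (B).

Next we show that the whole middle part $M := \{p(v) : |v| \leq 2\Delta\}$ misses $S$. By (B) and the definition of $M$, each of its points is at distance at least $R - 2\Delta$ from every terminal of $X$. So a point $p \in M \cap Q_l$ has
$$r(p) \ = \ R + s_{y_l} - \dist(p,y_l) \ \leq \ (2k+2)\Delta + O(1).$$
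On the other hand, a point $p \in M \cap T_l$ has $\dist(p,z_l) \leq R + 2\Delta + O(1)$, and so
$$r(p) \ \geq \ R + s_{z_l} - \dist(p,z_l) \ \geq \ (2k+4)\Delta - O(1).$$
The function $r$ is $1$-Lipschitz, and $M$ meets $T$ at $p'$. If $M$ also met $S$, then its points with $r$ strictly between these two bounds would have total length at least $2\Delta - O(1)$, and would lie outside $S \cup T$. This contradicts Lemma~\ref{l:disjoint}.

Replace the part of $P$ from $y_i$ to $p'$ by the corresponding part of $T_i$, which has the same length and misses $S$. If $x \in Z$, we are done, because the part of $P$ beyond $M$ misses $S$ by (A) and Eq.~\eqref{e:early}. If $x = y_j$, then the part of $M$ with $\Delta \leq v \leq 2\Delta$ contains a point $p''$ of $T$, again by Lemma~\ref{l:disjoint}. It is at distance less than $R$ from $y_j$, so it lies on $T_j$. Following $T_j$ from $p''$ to $y_j$ completes a tight path that misses $S$.
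\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:extend}]
The union of the paths given by Lemma~\ref{l:reroute} is a $D$-realization of $d+2R$, and it is disjoint from $S$. By Lemmas~\ref{l:legs} and \ref{l:disjoint},
$$|N| \ \geq \ L(d,D) \ + \ |X|R \ + \ \sum_{i \in I} (\beta_i - \alpha_i) \ = \ \Lambda .$$
So no $D^+$-realization of $d^+$ is shorter than $G^+$. Together with Lemma~\ref{l:upper}, this proves the proposition.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
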